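\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\bar\nabla}
\title{Mean Curvature Flow of Area-Decreasing Maps\\ by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the long time existence and convergence theorems of
K.-W. Lee and Y.-I. Lee for graphical mean curvature flow in higher
co-dimension. The inequality that preserves the area-decreasing condition also
excludes singularities, once it is applied over tilted planes. No monotonicity
formula, $\varepsilon$-regularity theorem or evolution equation for the second
fundamental form is needed.
\end{abstract}

\section{Introduction}

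Mean curvature flow is the gradient flow of area. Applied to the graph of a map,
it gives a canonical way to simplify the map within its homotopy class, provided
that the solution stays smooth and graphical. In arbitrary co-dimension, results
of this kind were proved by M.-T. Wang \cite{W1} and by Tsui and Wang \cite{TW}
for manifolds of constant curvature. K.-W. Lee and Y.-I. Lee \cite{LL} extended
them to variable curvature. This note gives a new proof of their two theorems.

\begin{thm}\label{thm1}
Let $f:(N_1,g)\to(N_2,h)$ be a smooth map between closed connected Riemannian
manifolds whose sectional curvatures satisfy $K_{N_1}\ge k_1$ and
$K_{N_2}\le k_2$, where either $k_1\ge0\ge k_2$ or $k_1\ge k_2>0$. Suppose that
$\det(g+f^*h)/\det g<4$.
\begin{itemize}
\item[(i)] The mean curvature flow starting from the graph of $f$ exists for all
time and consists of graphs of maps $f_t$.
\item[(ii)] If $k_1>0$, then $f_t$ converges smoothly to a constant map.
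\end{itemize}
\end{thm}

\begin{thm}\label{thm2}
Let $N_1$ and $N_2$ be as in Theorem \ref{thm1}. Let $f$ be smooth and
area-decreasing, that is, $|df(u)\wedge df(v)|<1$ for all orthonormal $u,v$.
\begin{itemize}
\item[(i)] The mean curvature flow starting from the graph of $f$ exists for all
time and consists of graphs of area-decreasing maps $f_t$.
\item[(ii)] If $k_1>0$, then $f_t$ converges smoothly to a constant map.
\end{itemize}
\end{thm}

As in \cite{LL}, it is understood that $k_1=0$ when $\dim N_1=1$.
Theorem \ref{thm1} follows at once from Theorem \ref{thm2}.

The proofs in \cite{TW,LL,SS} have four parts. A tensor maximum principle
preserves the area-decreasing condition. A second quantity, the logarithm of the
Jacobian $*\Omega$ of the projection to $N_1$, is shown to satisfy an inequality
with a good term $|A|^2$, where $A$ is the second fundamental form. Singularities
are then excluded by the argument of \cite{W1}, which uses Nash's embedding
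theorem, a weighted form of Huisken's monotonicity formula \cite{Hu}, a blow-up,
and White's regularity theorem \cite{Wh}. Finally, convergence is derived from
the evolution equation of $|A|^2$. The simplest version we know is that of Tsai,
Tsui and Wang \cite{TTW}; see also \cite{LTW}. It merges the first two parts and
keeps the last two.

Here the first part is the only geometric computation. It says that $\log\mu$ is
a supersolution of the heat equation, where $\mu$ is a function of the tangent
plane that is positive exactly when the map is area-decreasing. If the curvature
of the graphs were unbounded, in finite or infinite time, rescaling would give a
non-flat ancient solution in Euclidean space. There one can define $\mu$ over any
base plane. An elementary lemma on linear equations shows that, whichever base
plane is used, the infimum of $\mu$, if positive, is its value at one and the same
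plane $P$. Tilting the base towards $P$ therefore raises the infimum, and this
forces the solution to be flat. We obtain derivative bounds that are uniform in
time, so convergence takes only a few more lines. The analytic results we quote
are short time existence and uniqueness, the Schauder estimates, and the theorems
of Arzel\`a--Ascoli and Rademacher.

Several ingredients come from earlier work. The tensor defining $\mu$ and its
evolution equation are due to Tsui and Wang \cite{TW}, and the computation with
the logarithm is a weak form of \cite[Lemma 3.1]{TTW}; we reprove what we need.
Moving the reference plane towards the Gauss image is an idea from the Bernstein
theorems of Hildebrandt, Jost and Widman \cite{HJW} and of Jost, Xin and Yang
\cite{JXY}, where it is carried out with Harnack inequalities and integral
estimates. In our linear lemma, the barrier built from the squared height is
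modeled on those of Savin \cite{Sa}, and spreading information from one
differentiability point of a limit is in the spirit of Shankar and Yuan
\cite{SY}. The rescaling step is standard; see \cite{CCH,NY} for Lagrangian
graphs. Our contribution is the argument of \S\ref{sec3}, which derives flatness
from the preservation inequality alone.

The inequality for $\mu$ is derived in \S\ref{sec2}, and ancient solutions are
treated in \S\ref{sec3}. The theorems are proved in \S\ref{sec4}, and their
homotopy consequences are recalled in \S\ref{sec5}.

\section{Preliminaries}\label{sec2}

Let $n=\dim N_1$ and $m=\dim N_2$, and give $M=N_1\times N_2$ the product metric.
We assume $n\ge2$ until \S\ref{sec4}. The curvature hypothesis will be used in the
form
\begin{equation}\label{curv}
K_{N_1}\ge k_1\ge K_{N_2},\qquad k_1\ge0 .
\end{equation}
The graphs $\Sigma_t$ of maps $f_t=f(\cdot,t)$ move by mean curvature exactly when
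\begin{equation}\label{flow}
\partial_tf=\gamma^{ij}(\nabla df)_{ij},\qquad \gamma=g+f^*h,
\end{equation}
where $\nabla df$ is the Hessian of $f$ with respect to $g$ and $h$. This
parabolic system has a unique smooth solution on a maximal interval $[0,T)$, and
$T=\infty$ if every derivative of $f$ stays bounded.

In coordinates, (\ref{flow}) reads
$\partial_tf^\alpha=\gamma^{ij}(x,f,Df)\,\partial_i\partial_jf^\alpha
+E^\alpha(x,f,Df)$ with smooth coefficients. We use the following standard
estimate.
\begin{itemize}
\item[(S)] Bounds for $f$, $Df$ and $D^2f$ on a cylinder
$B_{2r}\times[t_0-2r^2,t_0]$ imply bounds for all derivatives of $f$ on
$B_r\times[t_0-r^2,t_0]$.
\end{itemize}
Indeed, the equation bounds $\partial_tf$, so $Df$ is Lipschitz in $x$ and, by
interpolation, $\frac12$-H\"older in $t$. One applies the interior Schauder
estimates \cite[Chapter 8]{K} to each $f^\alpha$, differentiates, and repeats.

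Write $L=\partial_t-\Delta$ for the heat operator of $\Sigma_t$, with
$\partial_t$ taken along the normal motion. For a continuous function $w$, we say
that $Lw\ge c$ at a point if some smooth $\tilde w\ge w$, defined nearby and equal
to $w$ at the point, satisfies $L\tilde w\ge c$ there. The same convention applies
to other parabolic operators. On $N_1\times[t_0,t_1]$, or on a compact straight or
slanted cylinder, we have the usual comparison principle.
\begin{itemize}
\item[(C)] Suppose that $\varphi$ is smooth, that $w\ge\varphi$ on the parabolic
boundary, and that $Lw\ge L\varphi$ wherever $w<\varphi$. Then $w\ge\varphi$.
\end{itemize}
Otherwise $w-\varphi+\varepsilon(t-t_0)$ would have a negative minimum for small
$\varepsilon>0$, and at that point $L\tilde w-L\varphi+\varepsilon\le0$.

Following \cite{TW}, consider the parallel tensor $S=g\oplus(-h)$ on $M$. For an
$n$-plane $\Pi$ tangent to $M$, set
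\[
\mu(\Pi)=\min\{S(u,u)+S(v,v):\ u,v\in\Pi\ \text{orthonormal}\}.
\]
If $\Pi$ contains a nonzero vector tangent to $N_2$, then $\mu(\Pi)\le0$.
Otherwise $\Pi$ is the graph of a linear map. Write its singular values as
$\lambda_i=\tan\theta_i$, where $\frac\pi2>\theta_1\ge\theta_2\ge\dots\ge0$ and
$\theta_i=0$ for $i>\min(n,m)$. There are orthonormal bases $\{a_i\}$ and
$\{b_\alpha\}$ of the two factors such that
\begin{equation}\label{frame}
e_i=\cos\theta_i\,a_i+\sin\theta_i\,b_i,\qquad
\nu_\alpha=-\sin\theta_\alpha\,a_\alpha+\cos\theta_\alpha\,b_\alpha
\end{equation}
are orthonormal bases of $\Pi$ and $\Pi^\perp$. Here $i\le n$ and $\alpha\le m$,
and any term containing a vector whose index is out of range is zero. With
$c_i=\cos2\theta_i$ and $s_i=\sin2\theta_i$,
\begin{equation}\label{S}
S(e_i,e_j)=c_i\delta_{ij},\quad S(e_i,\nu_\alpha)=-s_i\delta_{i\alpha},\quad
S(\nu_\alpha,\nu_\beta)=-c_\alpha\delta_{\alpha\beta}.
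\end{equation}
Since $c_1\le c_2\le\cdots$, we get
\begin{equation}\label{mu}
\mu=c_1+c_2=\frac{2(1-\lambda_1^2\lambda_2^2)}{(1+\lambda_1^2)(1+\lambda_2^2)}
\le\frac2{1+\lambda_1^2}.
\end{equation}
On a submanifold we evaluate $\mu$ on the tangent planes. Thus a map is
area-decreasing exactly when $\mu>0$ on its graph, and a positive lower bound for
$\mu$ bounds its differential.

\begin{pro}\label{pro1}
Assume (\ref{curv}), with $N_1$ and $N_2$ not necessarily compact. Along any
$n$-dimensional mean curvature flow in $M$, at every point where $\mu>0$,
\[
L\log\mu\ \ge\ k_1\left(1-\frac{\mu^2}4\right).
\]
\end{pro}

\begin{proof}
Let $\bn$ be the connection of $M$, and
$\bar R(X,Y)=[\bn_X,\bn_Y]-\bn_{[X,Y]}$. Choose the bases (\ref{frame}) at the
given point. Extend the $e_i$ to orthonormal tangent fields, first by parallel
transport along radial geodesics of $\Sigma_t$, and then in time so that
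$\bn_te_i$ is normal. The smooth function $q=S(e_1,e_1)+S(e_2,e_2)$ satisfies
$q\ge\mu$, with equality at the point, so it suffices to estimate $L\log q$ there.

Write $A_{ij}=A(e_i,e_j)=\sum_\alpha A^\alpha_{ij}\nu_\alpha$, and let $H$ be the
mean curvature vector. At the point we have $\bn_je_i=A_{ij}$ and
$\bn_te_i=\nabla_i^\perp H$, so the Codazzi equation gives
\[
\bn_te_i-\sum_j\bn_j\bn_je_i
=\sum_{j,l}\langle A_{ij},A_{jl}\rangle e_l+\sum_j(\bar R(e_i,e_j)e_j)^\perp .
\]
As $S$ is parallel, (\ref{S}) yields $\nabla_j(S(e_i,e_i))=-2s_iA^i_{ij}$ and
\[
L(S(e_i,e_i))=2\sum_{j,\alpha}(c_i+c_\alpha)(A^\alpha_{ij})^2+\mathcal R_i ,
\]
where
\begin{align*}
\mathcal R_i&=-2s_i\sum_j\langle\bar R(e_i,e_j)e_j,\nu_i\rangle\\
&=s_i^2\sum_{j\ne i}\left(K_{N_1}(a_i,a_j)\cos^2\theta_j
 -K_{N_2}(b_i,b_j)\sin^2\theta_j\right)\ \ge\ k_1s_i^2\sum_{j\ne i}c_j .
\end{align*}
Since $c_j>0$ for $j\ge2$, the curvature terms satisfy
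\[
\mathcal R_1+\mathcal R_2\ge k_1(s_1^2c_2+s_2^2c_1)=k_1\mu(1-c_1c_2)
\ge k_1\mu(1-\mu^2/4).
\]
The second fundamental form terms with $\alpha\ne i$ can be dropped, because
$c_i+c_\alpha\ge\mu>0$. Putting $x_j=A^1_{1j}$ and $y_j=A^2_{2j}$, we are left with
\begin{align*}
q\,Lq+|\nabla q|^2-q(\mathcal R_1+\mathcal R_2)
&\ge4\sum_j\left[(c_1+c_2)(c_1x_j^2+c_2y_j^2)+(s_1x_j+s_2y_j)^2\right]\\
&=4\sum_j\left[(1+c_1c_2)(x_j^2+y_j^2)+2s_1s_2x_jy_j\right].
\end{align*}
This is nonnegative, since $s_1s_2\ge0$ and
$1+c_1c_2-s_1s_2=1+\cos(2\theta_1+2\theta_2)\ge0$. The result follows from
$q^2L\log q=q\,Lq+|\nabla q|^2$.
\end{proof}

\section{The Euclidean case}\label{sec3}

For a mean curvature flow of graphs in $\R^n\times\R^m$, the operator $L$
annihilates the coordinate functions. Hence, in the coordinates $(x,t)$ of the
base,
\begin{equation}\label{L}
L=\partial_t-\gamma^{ij}\partial_i\partial_j,\qquad Lf=0 .
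\end{equation}
If $Df$ is bounded, then $\delta I\le(\gamma^{ij})\le I$ for some
$\delta\in(0,1]$. The following lemma uses nothing else about the coefficients.

\begin{lem}\label{lem1}
Let $f:\R^n\times(-\infty,0]\to\R^m$ be a smooth solution of (\ref{L}) with $Df$
bounded. There is a matrix $B$ such that every continuous function $w$ on
$\R^n\times(-\infty,0]$ with $Lw\ge0$ and $\inf w=0$ satisfies
\[
\inf\left(w+|Df-B|^2\right)=0 .
\]
\end{lem}

\begin{proof}
The maps $x\mapsto R^{-1}\left(f(Rx,-R^2)-f(0,-R^2)\right)$ are uniformly
Lipschitz, so they converge locally uniformly along some sequence $R\to\infty$.
From now on $R$ belongs to this sequence. By Rademacher's theorem the limit is
differentiable at some point $x_0$. Let $B$ be its derivative there.

Suppose that $w+|Df-B|^2\ge2\eta>0$ everywhere. We shall bound $w$ below by a
positive constant, first on a ball where $f$ is almost affine and then
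everywhere. Set $\kappa=\delta\eta/(2n+2)$ and
$\varepsilon=\sqrt\kappa/(5+8n)$. For $0<r<\frac12$, define coordinates
$(y,\tau)$ and a map $u$ by
\[
x=R(x_0+ry),\quad t=R^2(r^2\tau-1),\quad
u(y,\tau)=\frac{f(x,t)-f(Rx_0,-R^2)}{rR}-By .
\]
After multiplication by $(rR)^2$, the operator $L$ has the same form and the same
$\delta$ in these coordinates. Moreover $Lu=0$ and $D_yu=Df-B$.

We can fix $r$ so that $|u(y,0)|\le\varepsilon(1+|y|^2)$ for all $y$ and all large
$R$. Indeed, this is automatic for $|y|\ge\varepsilon^{-1}\sup|Df-B|$, and on the
remaining ball it follows from the choice of $B$. Now $u$ grows at most linearly
in $y$, and $L(1+|y|^2+2n\tau)\ge0$. Applying (C) on large cylinders to the
component of $u$ in each direction gives $|u|\le\varepsilon(1+|y|^2+2n\tau)$ for
$0\le\tau\le4$. In particular,
\[
|u|^2\le\kappa\quad\text{on}\quad Z=\{|y|\le2,\ 0\le\tau\le4\}.
\]

Consider $\varphi=|u|^2+\kappa(\tau-|y|^2-1)$. It is nonpositive on the parabolic
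boundary of $Z$, and $\varphi\le4\kappa\le\eta$ in $Z$. Wherever $w<\varphi$ we
therefore have $|Du|^2>\eta$, and so
\[
L\varphi\le-2\delta|Du|^2+(2n+1)\kappa<0 .
\]
By (C), $w\ge\varphi$ in $Z$. Hence
\begin{equation}\label{ball}
w\ge\kappa\quad\text{on}\quad\{|y|\le1,\ \tau=4\}.
\end{equation}

Finally, fix any point $p\in\R^n\times(-\infty,0]$. Its coordinates
$(y_R,\tau_R)$ tend to $(-x_0/r,\,r^{-2})$, a limit that does not depend on $p$.
So for large $R$ we have $4<\tau_R\le r^{-2}$, and $v=y_R/(\tau_R-4)$ satisfies
$|v|\le V$ with $V$ independent of $p$. Let $\psi=1-|y-(\tau-4)v|^2$. On the
slanted cylinder $\{\psi\ge0,\ 4\le\tau\le\tau_R\}$,
\[
L(\psi^2)\le4(V+n)\psi-8\delta(1-\psi)\le C\psi^2,\qquad C=C(V,n,\delta)>0.
\]
Thus $\kappa e^{-C\tau}\psi^2$ is a subsolution. It lies below $w$ on the
parabolic boundary, by (\ref{ball}) and $w\ge0$. Since $\psi(p)=1$, (C) gives
$w(p)\ge\kappa e^{-C/r^2}$. This bound is independent of $p$, which contradicts
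$\inf w=0$.
\end{proof}

\begin{pro}\label{pro2}
Let $f:\R^n\times(-\infty,0]\to\R^m$ be a smooth solution of (\ref{flow}) for the
Euclidean metrics. If $\inf\mu>0$, then $Df$ is constant.
\end{pro}

\begin{proof}
By (\ref{mu}), $Df$ is bounded. Let $P$ be the graph of the matrix $B$ of
Lemma~\ref{lem1}, and let $\Pi(x,t)$ be the graph of $Df(x,t)$. For each $n$-plane
$Q\subset\R^{n+m}$, let $\mu_Q$ be the function $\mu$ associated with the
splitting $\R^{n+m}=Q\times Q^\perp$, and put
\[
\sigma(Q)=\inf_{(x,t)}\mu_Q(\Pi(x,t)).
\]
Since $\mu_Q(\Pi)$ is uniformly continuous in $(Q,\Pi)$, the function $\sigma$ is
continuous on the Grassmannian. It is positive at $\R^n\times\{0\}$.

Suppose $\sigma(Q)>0$. The heat operator of $\Sigma_t$ does not depend on the
splitting, so Proposition \ref{pro1} with $k_1=0$ shows that
$w=\log\mu_Q(\Pi)-\log\sigma(Q)$ satisfies $Lw\ge0$. By Lemma \ref{lem1} there is
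a sequence of points along which $w\to0$ and $\Pi\to P$. Therefore
\begin{equation}\label{key}
\sigma(Q)=\mu_Q(P)\qquad\text{whenever }\sigma(Q)>0 .
\end{equation}

Now let $Q$ maximize $\sigma$. Then $\mu_Q(P)>0$, so $P$ has a basis of the form
(\ref{frame}) over $Q$, with angles $\theta_i$. Let $Q_\varepsilon$ be spanned by
the vectors $\cos(\varepsilon\theta_i)a_i+\sin(\varepsilon\theta_i)b_i$. The
angles of $P$ over $Q_\varepsilon$ are $(1-\varepsilon)\theta_i$. For small
$\varepsilon>0$ we have $0<\sigma(Q_\varepsilon)\le\sigma(Q)$, and (\ref{key})
gives
\[
\cos(2(1-\varepsilon)\theta_1)+\cos(2(1-\varepsilon)\theta_2)
\le\cos2\theta_1+\cos2\theta_2 .
\]
This forces $\theta_1=\theta_2=0$, so $\sigma(Q)=2$. By (\ref{mu}),
$\Pi(x,t)=Q$ for all $(x,t)$.
\end{proof}

\begin{rem}
The stationary case of Proposition \ref{pro2} is Wang's Bernstein theorem
\cite{W2}. The statement for ancient solutions appears in Qiu and Xin
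\cite[Theorem 4.7]{QX}, where it is deduced from a pointwise estimate for
$|A|^2e^{kv}$, with $1\le v=1/{*\Omega}\le v_0$. As we read the arXiv version,
that estimate requires constants $k,\varepsilon>0$ with
$3(kv)^2e^{-kv}<\varepsilon$ and $2\varepsilon<(k-3)e^{-kv_0}$, and these two
conditions are incompatible. We do not use it.
\end{rem}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

If $n=1$, replace $N_1$ by the flat torus $N_1\times S^1$, and $f$ by its
composition with the projection to $N_1$. The new map has rank at most one, so it
is area-decreasing. By uniqueness its flow is independent of the second variable.
We may therefore continue to assume $n\ge2$.

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Let $f$ solve (\ref{flow}) on the maximal interval $[0,T)$, and let
$\mu_0\in(0,2]$ be the minimum of $\mu$ at $t=0$. The function
\[
\beta(t)=2\left(1+(4\mu_0^{-2}-1)e^{-2k_1t}\right)^{-1/2}
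\]
solves $(\log\beta)'=k_1(1-\beta^2/4)$ with $\beta(0)=\mu_0$. By
Proposition \ref{pro1} and (C),
\begin{equation}\label{lower}
\mu\ge\beta(t)\ge\mu_0
\end{equation}
as long as $\mu$ is positive, and hence on all of $[0,T)$. So every $f_t$ is
area-decreasing, and $|df|$ is uniformly bounded.

We claim that $|\nabla df|$ is bounded on $N_1\times[0,T)$, whether or not $T$ is
finite. If not, there are points $(x_j,t_j)$ with $t_j\to T$ and
\[
\Lambda_j=|\nabla df|(x_j,t_j)=\max_{N_1\times[0,t_j]}|\nabla df|\to\infty .
\]
Multiply $g$ and $h$ by $\Lambda_j^2$, and take $\Lambda_j^2(t-t_j)$ as the new
time. This preserves (\ref{flow}) and the singular values of $df$. On the time
interval $[-\Lambda_j^2t_j,0]$ we now have $|\nabla df|\le1$, and hence
$|\partial_tf|\le n$.

Use normal coordinates for the rescaled metrics, centered at $x_j$ and
$f(x_j,t_j)$. By compactness of $N_1$ and $N_2$, these metrics converge locally
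smoothly to the Euclidean ones. On each compact subset of
$\R^n\times(-\infty,0]$, the rescaled maps are defined for large $j$, and $f$,
$Df$, $D^2f$ are bounded independently of $j$. By (S) and the Arzel\`a--Ascoli
theorem, a subsequence converges locally smoothly to a Euclidean solution on
$\R^n\times(-\infty,0]$ with $\mu\ge\mu_0$ and $|D^2f|(0,0)=1$. This contradicts
Proposition \ref{pro2} and proves the claim.

By (S), every derivative of $f$ is now bounded on $N_1\times[0,T)$. Hence
$T=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
By (\ref{mu}) and (\ref{lower}),
\[
2\lambda_1^2\le4\mu^{-2}-1\le(4\mu_0^{-2}-1)e^{-2k_1t},
\]
so $|df|\le Ce^{-k_1t}$. Apply the inequality
$\sup|\phi'|^2\le4\sup|\phi|\,\sup|\phi''|$, valid for functions on $\R$, to the
components of $df$ in parallel frames along geodesics of $N_1$. Since
$\nabla^2df$ is bounded uniformly in time, we obtain
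\[
|\partial_tf|\le n|\nabla df|\le C'e^{-k_1t/2}.
\]
For $k_1>0$ this is integrable, so $f_t$ converges uniformly. The convergence is
smooth because all derivatives are bounded. The limit has zero differential, and
so it is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have
\[
(1+\lambda_1\lambda_2)^2\le(1+\lambda_1^2)(1+\lambda_2^2)
\le\frac{\det(g+f^*h)}{\det g}<4 .
\]
Thus $f$ is area-decreasing, and Theorem \ref{thm2} applies.
\end{proof}

\section{Application}\label{sec5}

The two homotopy criteria of \cite{LL} follow by the scaling argument given there.

\begin{cor}
Let $f:(N_1,g)\to(N_2,h)$ be a smooth map between closed connected manifolds, with
$\dim N_1\ge2$ and $K_{N_1}\ge k_1>0$. Then $f$ is null-homotopic in each of the
following cases:
\begin{itemize}
\item[(a)] $K_{N_2}\le0$;
\item[(b)] $K_{N_2}\le k_2$ with $k_2>0$, and $\lambda_1\lambda_2<k_1/k_2$
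everywhere.
\end{itemize}
\end{cor}

\begin{proof}
In case (a), multiply $g$ by a large constant. In case (b), use the metrics $k_1g$
and $k_2h$, for which $K_{N_1}\ge1\ge K_{N_2}$. In both cases $f$ becomes
area-decreasing, and Theorem \ref{thm2} deforms it to a constant map.
\end{proof}

\end{document}
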